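\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diag}{diag}

\title[Every flow is a zero-noise limit]{Every Flow Is a Zero-Noise Limit: Non-Selection for Steady Planar Velocity Fields}
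\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a time-independent, divergence-free velocity field on the two-dimensional torus, Lipschitz up to a power of a logarithm, which has uncountably many incompressible flows. We classify these flows and prove that each of them is the almost sure zero-noise limit along a suitable sequence of intensities. Along one sequence almost all of the fluid stays at rest, and along another it goes around the torus at unit speed. The field and the sequences do not depend on the noise, which can be Brownian motion, a fractional Brownian motion with Hurst parameter in $(0,1)$, or a stable process of index greater than one. This answers the selection question negatively in the steady planar case, where mixing is impossible. The proof is pathwise and relies on counter-currents that the noise short-circuits.
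\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a velocity field $u$ is continuous but not Lipschitz, the equation $\dot X_t=u(X_t)$ may have many solutions issuing from the same point. A long-standing proposal for choosing among them is to add a small noise,
\begin{equation}\label{eq:SDE}
X^\kappa_t=z+\int_0^t u(X^\kappa_r)\dd r+\kappa W_t,\qquad t\in[0,1],
\end{equation}
and to let $\kappa\to0$; see \cite{BB,Fla}. Galeati, Giovagnini and Sorella \cite{GGS} recently showed that this procedure can fail for divergence-free fields. Given a noise and an exponent $\alpha<1$ close to one, they build a $C^\alpha$ field for which $X^\kappa$ has no limit, for most initial points. In dimension two their field depends on time. Their autonomous example needs dimension three, because one coordinate has to play the role of time.

This leaves steady planar fields, for which there is a structural reason to hope for a positive answer. Such a field has a stream function, which is conserved along every trajectory. Particles are confined to streamlines, so the mixing and unmixing used in \cite{GGS} cannot take place. Trajectories may still fail to be unique \cite{ABC14}, but the ambiguity lies in their timing, and one could expect the noise to resolve it.

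We prove that it does not, and that the failure can be complete: every incompressible flow of the field can be a zero-noise limit. The result is pathwise, and the only requirement on the noise is the following.

\begin{assumption}\label{ass:noise}
For $n\ge1$, let $\cW_n$ be the set of Borel paths $\xi=(\xi^1,\xi^2):[0,1]\to\R^2$ with $\xi_0=0$ and $|\xi|\le n$, such that $\xi^2$ has a local time $\ell$ satisfying
\[
\int_0^t f(\xi^2_r)\dd r=\int_\R f(y)\ell_t(y)\dd y,\qquad |\ell_t(y)-\ell_t(y')|\le n|y-y'|^{1/n}
\]
for all $t\in[0,1]$, all bounded Borel $f$ and all $|y-y'|\le1$. The sets $\cW_n$ increase with $n$. We assume that the paths of the noise belong almost surely to $\cW:=\bigcup_n\cW_n$.
\end{assumption}

\begin{definition}\label{def:flow}
A \emph{flow} of $u$ is a Borel map $X:[0,\infty)\times\T^2\to\T^2$ such that $t\mapsto X_t(z)$ is an integral curve of $u$ starting from $z$ for a.e.\ $z$, each $X_t$ preserves Lebesgue measure, and $X_{t+r}=X_t\circ X_r$ a.e.\ for all $t,r\ge0$.

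Given $\kappa>0$ and $\xi\in\cW$, an \emph{incompressible solution} is a Borel map $X^\kappa:[0,1]\times\T^2\to\T^2$ which solves \eqref{eq:SDE} with $W=\xi$ for a.e.\ $z$, and such that each $X^\kappa_t$ preserves Lebesgue measure.
\end{definition}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a divergence-free field $u:\T^2\to\R^2$, with
\begin{equation}\label{eq:modulus}
|u(z)-u(z')|\le C_\eps\dist(z,z')\,|\log\dist(z,z')|^{C}\qquad\text{for }\dist(z,z')\le\tfrac12,
\end{equation}
whose zero set $S$ satisfies $|S|\ge1-\eps$ and which has the following properties.
\begin{enumerate}
\item[(a)] For every Borel set $E\subset S$ there is a flow $X^E$ of $u$ whose set of stationary points is $E$, up to null sets. Every flow of $u$ is of this form. Moreover,
\begin{equation}\label{eq:translation}
\int_{\T^2}\sup_{t\in[0,1]}\dist\big(X^\emptyset_t(z),z+te_1\big)\dd z\le\eps .
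\end{equation}
\item[(b)] For every flow $X$ of $u$ there is a sequence $\kappa_q\to0$ such that, for every $\xi\in\cW$ and any corresponding incompressible solutions $X^{\kappa_q}$,
\[
\lim_{q\to\infty}\ \sup_{t\in[0,1]}\dist\big(X^{\kappa_q}_t(z),X_t(z)\big)=0\qquad\text{for a.e. }z\in\T^2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of the statement.
\begin{itemize}
\item[i)] The two extreme limits are macroscopically different. Under $X^S$ all but a fraction $\eps$ of the particles never move, while $X^\emptyset$ is close to the translation at unit speed.
\item[ii)] One field, which belongs to $C^\alpha$ for every $\alpha<1$, works for all the noises of Assumption~\ref{ass:noise}. The sequence in (b) does not depend on the noise either.
\item[iii)] The dimension is optimal, since divergence-free fields on $\T$ are constant. Adding idle variables gives examples on $\T^d$ for all $d\ge2$.
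\item[iv)] Some of the noises treated in \cite{GGS} do not satisfy Assumption~\ref{ass:noise}, namely fractional Brownian motion with $H>1$ and stable processes with $\beta\le1$. We make no claim about them.
\end{itemize}
\end{remark}

For the usual noises, \eqref{eq:SDE} is well posed and generates a stochastic flow. Theorem~\ref{thm:main} then determines the set of its deterministic limits exactly.

\begin{corollary}\label{cor:SDE}
Let $u$ be as in Theorem~\ref{thm:main}. Let $W$ be a fractional Brownian motion with $H\in(0,1)$ or an isotropic $\beta$-stable process with $\beta\in(1,2]$, and let $X^\kappa$ be the stochastic flow of \eqref{eq:SDE}.
\begin{enumerate}
\item[(a)] A deterministic map $X:[0,1]\times\T^2\to\T^2$ satisfies
\[
\E\int_{\T^2}\sup_{t\in[0,1]}\dist\big(X^{\kappa_q}_t(z),X_t(z)\big)\dd z\to0
\]
for some sequence $\kappa_q\to0$ if and only if it is the restriction of a flow of $u$.
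\item[(b)] There are a set $A$ with $|A|\ge1-5\eps$ and a sequence $\kappa_q\to0$ such that
\[
\P\Big(\lim_{q\to\infty}\dist\big(X^{\kappa_{2q}}_{1/2}(z),X^{\kappa_{2q+1}}_{1/2}(z)\big)\ge\tfrac14\ \text{ for a.e. }z\in A\Big)=1.
\]
For a.e.\ $z\in A$, the law of $X^\kappa_{1/2}(z)$ has no limit as $\kappa\to0$.
\end{enumerate}
\end{corollary}

The same happens for the vanishing diffusivity limit, including that of the stationary equation.

\begin{corollary}\label{cor:PDE}
Let $u$ be as in Theorem~\ref{thm:main}, let $E\subset S$ be Borel, and let $(\kappa_q)_q$ be the sequence associated with $X^E$. For $\beta\in(1,2]$ and $f\in L^2(\T^2)$, consider
\begin{equation}\label{eq:PDE}
\partial_t\rho^\kappa+u\cdot\nabla\rho^\kappa+\kappa^\beta|\nabla|^\beta\rho^\kappa=0,\quad\rho^\kappa_0=f,
\qquad\qquad
\vartheta^\kappa+u\cdot\nabla\vartheta^\kappa+\kappa^\beta|\nabla|^\beta\vartheta^\kappa=f .
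\end{equation}
Set $\rho^E_t=f\circ(X^E_t)^{-1}$. Then, strongly in $L^2$,
\[
\rho^{\kappa_q}_t\to\rho^E_t\quad\text{for all }t\ge0,\qquad\qquad\vartheta^{\kappa_q}\to\int_0^\infty e^{-t}\rho^E_t\dd t ,
\]
and there is no anomalous dissipation along $(\kappa_q)_q$. In particular, for each of the two problems in \eqref{eq:PDE}, the limit $\kappa\to0$ fails to exist for all $f$ outside a proper closed subspace of $L^2$.
\end{corollary}

\subsection{Main ideas of proof}

The field is a limit of smooth fields whose streamlines are deformations of horizontal circles. At each step of the construction, most of the torus is covered by small rectangles, called cells, in which the velocity is constant and horizontal. We repeatedly replace each cell by smaller and slower ones, which receive their fluid through thin, fast channels. The cells shrink to a Cantor set $S$ of large measure, on which $u$ vanishes. Most streamlines cross $S$ in a set of zero length, but the area of $S$ they account for is positive. A flow can therefore either spend the corresponding time in $S$ or skip it.

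Two devices decide which of these alternatives the noise produces.

The first is a gap in scales. We cut the cells into very thin rows before refining them. A noise that is small compared with the cells but large compared with the rows averages out all the finer structure. The particle then sees a constant velocity in each cell and spends the full time there.

The second is a \emph{lock}. We surround the core of a cell by an almost stagnant ring, and we force the whole flux to enter and leave through two adjacent thin strips, in opposite directions. Without noise, the streamlines still run through the core. With noise, a particle jumps back and forth between the two strips, and the two displacements cancel because the local time is continuous. Hence nothing crosses the ring. This is the principle of a counter-current heat exchanger. Since the fluid in locked cores never leaves, incompressibility forces the rest of the fluid to bypass them.

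The locks can be very irregular at no cost. A rescaled copy of a given block has a Lipschitz constant independent of its size, and this constant is negligible in \eqref{eq:modulus} once the copy is small enough. We therefore design each lock first, and only afterwards refine the cells until it fits. The difficulty is that the noise amplitude has then been fixed, relative to the final cells, before we know how many refinements there will be. A Gr\"onwall estimate is useless here, and noisy particles do change streamline. We track instead a clock that measures progress along the streamlines, and we taper the refinements so that the error of this clock is bounded independently of their number.

\subsection{Relations with existing literature}

For divergence-free fields of Sobolev or $BV$ regularity, the zero-noise limit is the unique regular Lagrangian flow \cite{DL,Amb}. Selection by vanishing diffusivity also holds for fields that are $BV$ away from the initial time \cite{MPS}. Its failure for time-dependent fields was proved by Colombo, Crippa and Sorella \cite{CCS}; see also \cite{HT}, and \cite{CiCS,DLG} for regularization by smoothing. The closest work is \cite{GGS}. From it we take the Lagrangian formulation of the problem, and the strategy of placing the noise intensity in a gap between two scales of the field.

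The steady planar theory is due to Alberti, Bianchini and Crippa \cite{ABC14}. They proved that bounded solutions of the transport equation are unique if and only if the stream function has the weak Sard property. This property holds whenever the zero set of $u$ is negligible, so a large zero set is unavoidable in Theorem~\ref{thm:main}. The idea of routing streamlines through a fat Cantor set of critical points, and the resulting freedom in the timing, come from \cite{ABC14,ABC13}. Johansson and Sorella \cite{JS} used a branching construction of this kind to obtain anomalous dissipation for a steady planar $C^\alpha$ field. Pappalettera \cite{Pap} showed that the weak Sard property can fail without anomalous dissipation, contrary to a conjecture in \cite{BBDM}. These results concern dissipation. To our knowledge, no steady planar divergence-free field without a zero-noise or vanishing diffusivity limit was known before.

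Our bookkeeping by successive conjugations follows Anosov and Katok \cite{AK}. Averaging a drift against the local time of the noise is a standard idea in regularization by noise \cite{CG,HP}. The passage to the limit through measures on paths is that of \cite{Amb}.

\subsection{Structure of the paper}
Section~\ref{sec:noise} recalls the facts we need about the noises and proves an averaging estimate. In Section~\ref{sec:field} we construct $u$ and classify its flows. Section~\ref{sec:estimates} contains the two pathwise estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its corollaries in Section~\ref{sec:consequences}.

\subsection{Notation}
We write $z=(x,y)$, $e_1=(1,0)$ and $\nabla^\perp=(\partial_y,-\partial_x)$. The distance on $\T^2=\R^2/\Z^2$ is $\dist$, and $|B|$ is the Lebesgue measure of $B$. Continuous paths are lifted to $\R^2$ when needed. We set $Q=[0,1]^2$ and $Q_c=[c,1-c]^2$. The letter $C$ and the symbol $\lesssim$ refer to absolute constants.

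\section{Stochastic processes and an averaging estimate}\label{sec:noise}

Let $W$ be one of the processes of Corollary~\ref{cor:SDE}. Its paths are bounded on $[0,1]$, and its second coordinate is a one-dimensional process of the same type. Almost surely, this coordinate has a local time which is H\"older continuous in space, uniformly for $t\in[0,1]$. See \cite{Boy} for stable processes with $\beta>1$, and \cite{Ber,GH} for fractional Brownian motion. Thus Assumption~\ref{ass:noise} holds.

Suppose that $u$ is divergence-free and belongs to $C^\alpha$ for every $\alpha<1$. Then \eqref{eq:SDE} has pathwise unique strong solutions, which form a stochastic flow $X^\kappa_{s,t}$ of measure-preserving diffeomorphisms. In the stable case, the solution of the parabolic problem in \eqref{eq:PDE} is given by
\begin{equation}\label{eq:representation}
\int\varphi\,\rho^\kappa_t\dd z=\E\int\varphi(X^\kappa_t(z))f(z)\dd z ,
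\end{equation}
and it defines a contraction semigroup on $L^2$. These facts follow from \cite{GG,Pri,CSZ} and are collected in \cite[Section~2]{GGS}.

The local time enters our arguments only through the next lemma.

\begin{lemma}\label{lem:average}
Let $\xi\in\cW_n$ and $0<w\le\lambda$. Let $g:\R\to\R$ be bounded and supported in finitely many non-overlapping intervals of length at most $w$, with zero integral on each. Then, for all $y_0\in\R$ and $0\le s\le t\le1$,
\[
\Big|\int_s^tg(y_0+\lambda\xi^2_r)\dd r\Big|\le\frac{2n}{\lambda}\Big(\frac w\lambda\Big)^{1/n}\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The integral equals $\lambda^{-1}\int g(y)\,(\ell_t-\ell_s)\big((y-y_0)/\lambda\big)\dd y$. On each of the intervals we may subtract a constant from the second factor, whose oscillation there is at most $2n(w/\lambda)^{1/n}$.
\end{proof}

\section{The vector field $u$}\label{sec:field}

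\subsection{Building blocks}

A \emph{block} is a smooth orientation-preserving diffeomorphism $F=(F_1,F_2)$ of $Q$ which is the identity near $\partial Q$. Its velocity field is $\nabla^\perp F_2$. We need two kinds of blocks.

\begin{lemma}[Splitter]\label{lem:splitter}
For $c\in(0,1/100)$ there is a block $P_c$ with $\|P_c\|_{C^2}\lesssim c^{-C}$ and the following property. There are two disjoint rectangles in $Q_c$, of width $(1-4c)/2$ and height $(1-c/2)(1-4c)$, on which $\nabla P_c=\diag\big(2-c,(2-c)^{-1}\big)$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi$ on $[0,1]$ with $\chi(1-x)=-\chi(x)$, $0\le\chi\le1$ on $[0,\frac12]$, $\chi=0$ on $[0,\frac c2]$, $\chi=1$ on $[c,\frac12-c]$, and $|\chi^{(i)}|\lesssim c^{-i}$ for $i\le2$. Let $J(x)=\int_0^x\chi$. Then $0\le J\le\frac12$, and $J$ vanishes near $0$ and $1$. The maps
\[
R_1(x,h)=\big(x,\ h+(1-c)\chi(x)J(h)\big),\qquad R_2(x,h)=\big(x+(1-c)J(x)\chi(h),\ h\big)
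\]
are the identity near $\partial Q$, and both have Jacobian $1+(1-c)\chi(x)\chi(h)\ge c$. They are therefore blocks, and $P_c=R_2\circ R_1^{-1}$ satisfies the stated bound. On the squares $[c,\frac12-c]^2$ and $[\frac12+c,1-c]^2$ we have $\nabla R_1=\diag(1,2-c)$ and $\nabla R_2=\diag(2-c,1)$. The images of these squares under $R_1$ are the required rectangles. They lie in $Q_c$ because $0\le J\le\frac12$.
\end{proof}

For the second block, fix $c\in(0,1/100)$. Choose a smooth convex closed curve $\Gamma$ in the interior of $Q$ which surrounds $Q_c$ without touching it, and which contains on its left side a vertical segment centred at height $\frac12$. Let $\delta(z)$ be the signed distance from $\Gamma$, positive outside. Fix $\sigma\in(0,c)$ so small that:
\begin{itemize}
\item normal coordinates are defined on $\{|\delta|\le2\sigma\}$, and this set is disjoint from $Q_c\cup\partial Q$;
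\item the set $\{|\delta|\le\sigma,\ |y-\frac12|\le\sigma\}$ has two components, and the left one is a square $B$ on which $\delta+x$ is constant.
\end{itemize}
All these objects depend only on $c$.

\begin{lemma}[Lock]\label{lem:lock}
For every $w\in(0,\sigma/4]$ there is a smooth function $g$, supported in $[\frac12,\frac12+w]$, with $\int g=0$ and $\int|g|\le2$, such that the following holds. For every $\eta>0$ there is a block $L$, equal to the identity outside $\{|\delta|\le2\sigma\}$, with
\begin{equation}\label{eq:lock}
\big|\nabla^\perp L_2-\mathbf 1_B\,g(y)\,e_1\big|\le\eta\qquad\text{on }\{|\delta|\le\sigma\}.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by arclength $\theta\in\R/l\Z$, with $\theta=y-\frac12$ on the vertical segment, and use the coordinates $(\delta,\theta)$. Let $\alpha:\R\to\R$ be smooth and nondecreasing, with $\alpha(\theta+l)=\alpha(\theta)+l$, $\alpha(0)=0$, and $\alpha=l$ on $[w,l]$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[-\sigma,\sigma]$ and to $0$ near $\pm2\sigma$. For $\nu\in(0,1)$, let $\phi_\nu$ be a diffeomorphism of $[-2\sigma,2\sigma]$ which is the identity near the endpoints and satisfies $\phi_\nu(\delta)=\nu\delta$ for $|\delta|\le\sigma$. Set
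\[
L(\delta,\theta)=\big(\phi_\nu(\delta),\ \theta+(1-\nu)\zeta(\delta)(\alpha(\theta)-\theta)\big).
\]
The $\theta$-derivative of the second component is at least $\nu$, so $L$ extends by the identity to a block.

As $\nu\to0$, $L$ converges in $C^1(\{|\delta|\le\sigma\})$ to the map $(\delta,\theta)\mapsto\Gamma(\alpha(\theta))$. The vertical coordinate of this limit is constant for $\theta\notin[0,w]$, and on $B$ it is a function of $y$ alone. Let $g$ be the derivative of that function. Since $\Gamma\circ\alpha$ goes once around a convex curve in $Q$, we have $\int g=0$ and $\int|g|\le2$. Taking $\nu$ small gives \eqref{eq:lock}.
\end{proof}

\subsection{Construction of the velocity field}

A \emph{configuration} consists of two objects. The first is a diffeomorphism $\pi=(\Theta,\Psi)$ of $\R^2$ commuting with integer translations. The second is a finite family of closed axis-parallel rectangles in $\T^2$, called \emph{cells}, with disjoint interiors, a common width $a$ and a common height $b$. We require that
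\[
\nabla\pi=\diag(\tau/a,\ a/\tau)\qquad\text{on every cell}
\]
for some $\tau>0$. The velocity field of the configuration is $v=\nabla^\perp\Psi$, and
\begin{equation}\label{eq:clock}
v\cdot\nabla\Psi=0,\qquad v\cdot\nabla\Theta=\det\nabla\pi>0 .
\end{equation}
In a cell, $v=(a/\tau)e_1$, so $\tau$ is the time needed to cross it. The image of a cell under $\pi$ is a rectangle of width $\tau$ and of the same area.

Let $A(x,y)=z_0+(ax,by)$ be the affine map from $Q$ onto a cell. We call $A^{-1}$ the \emph{normalized coordinates} of the cell. The \emph{normalization} of a field $v$ on the cell is
\[
\hat v=\tau\,(\nabla A)^{-1}\,v\circ A .
\]
Thus $\dot z=v(z)$ becomes $\dot z=\hat v(z)/\tau$ in normalized coordinates. To \emph{insert} a block $F$ in the cell is to replace $\pi$ by $\pi\circ A\circ F\circ A^{-1}$ there. The new velocity field has normalization $\nabla^\perp F_2$.

A \emph{dyadic step with parameter $c$} consists of inserting $P_c$ in every cell, replacing the cell by the two rectangles of Lemma~\ref{lem:splitter}, and cutting each of these into two equal rows. The result is again a configuration. Both $a$ and $b$ are divided by at least $2$. The quantities $\tau$ and $b/a$ are multiplied by factors in $[1-5c,1]$, and the total area of the cells by a factor in $[1-9c,1]$.

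Set $\eps_n=2^{-n}\eps/160$ and $m=\lceil6/\eps\rceil$. Let $(D_n)_{n\ge1}$ be a list of the interiors of finite unions of closed dyadic squares of $\T^2$, including $\emptyset$, in which every set appears infinitely often. We start from $\pi=\mathrm{id}$ and the $m^2$ squares of side $1/m$. Then we perform stages $n=1,2,\dots$, each made of four operations.

\begin{enumerate}
\item[(S1)] Perform $2K_n$ dyadic steps, with parameters
\[
c_j=\frac{\eps_n}{\min(j,\,2K_n+1-j)^{2}},\qquad j=1,\dots,2K_n .
\]
\item[(S2)] Cut every cell into two equal columns. We call the result the $n$-th \emph{resolved configuration}, and we denote its data by $\pi_n=(\Theta_n,\Psi_n)$, $v_n$, $a_n$, $b_n$, $\tau_n$. Set
\[
p_n=\det\nabla\pi_n,\qquad\kappa_n=\lambda_nb_n .
\]
\item[(S3)] Call a resolved cell \emph{locked} if its centre lies in $D_n$. In each locked cell insert the block $L_n$ of Lemma~\ref{lem:lock}, with $c=\eps_n$, $w=w_n$ and $\eta=\eta_n$. Then replace every resolved cell, locked or not, by its \emph{core} $A(Q_{\eps_n})$.
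\item[(S4)] Cut every core into $N_n$ equal rows.
\end{enumerate}

We write $\sigma_n$ and $g_n$ for the objects $\sigma$ and $g$ attached to $L_n$. Since $\sum_jc_j\le4\eps_n$, the quantities $\tau$ and $a/b$ change by a factor of at most $2$ during (S1), \emph{whatever the value of $K_n$}.

We also need a reference field. Start from the single cell $Q$ with $\pi=\mathrm{id}$, and perform infinitely many dyadic steps with parameters $\eps_n/j^2$. The $j$-th step changes the field only in the current cells, and there the old and new fields are $\lesssim(j/\eps_n)^C2^{-j}$. Hence the fields converge uniformly to a continuous field $V_n=(V^1_n,V^2_n)$ on $Q$, which depends only on $\eps_n$. It equals $e_1$ near $\partial Q$, and its stream function equals $y$ there, so
\begin{equation}\label{eq:mean}
\int_0^1\big(V_n^1(x,y)-1\big)\dd y=0\qquad\text{for every }x .
\end{equation}
Let $\omega_n$ be a modulus of continuity of $V^1_{n+1}-1$, extended by zero outside $Q$.

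\subsection{Choice of parameters}

\begin{convention}
We denote by $C_n\ge1$ a constant which depends only on $\eps$, $n$ and the stages $1,\dots,n-1$. It does not depend on $\lambda_n,w_n,\eta_n,N_n,K_n$. It increases finitely many times in Section~\ref{sec:estimates}, and its final value is the one used below. In particular $1/\tau_n$, $a_n/b_n$ and $b_n/a_n$ are at most $C_n$.
\end{convention}

The parameters of stage $n$ are chosen in the following order.
\begin{enumerate}
\item[(P1)] $\lambda_n>0$ is so small that $C_n\lambda_n+2\omega_n(C_n\lambda_n)\le1/n$ and $C_n\lambda_n\le\sigma_n/4$.
\item[(P2)] $w_n\le\lambda_n$ is so small that $C_n\lambda_n^{-1}(w_n/\lambda_n)^{1/n}\le\sigma_n/4$. Then $\eta_n$ is so small that $C_n\eta_n(1+\|g_n'\|_\infty)\le\sigma_n/4$.
\item[(P3)] $N_n\ge1/\lambda_n$ is so large that $C_n\lambda_n^{-2}(N_n\lambda_n)^{-1/n}\le1/n$.
\item[(P4)] $K_n$ is so large that $k_n:=2K_1+\dots+2K_n$ exceeds $1/\eps_{n+1}$, $\|L_n\|_{C^2}$, and the values of $1/\tau$, $a/b$, $b/a$ for all the cells formed in (S2)--(S4). This is possible because these values are bounded by $C_nN_n$, independently of $K_n$.
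\end{enumerate}
One further lower bound on $K_n$ is imposed in Lemma~\ref{lem:regularity}.

Number the dyadic steps of the whole construction by $k=1,2,\dots$. Let $Z_k$ be the union of the cells, and $u^{(k)}$ the velocity field, just after step $k$. Set $S=\bigcap_kZ_k$. Stage $n$ removes at most a fraction $40\eps_n$ of the area of the cells, so
\begin{equation}\label{eq:area}
|S|\ge1-\eps/4 .
\end{equation}

\begin{lemma}\label{lem:regularity}
The fields $u^{(k)}$ converge uniformly to a divergence-free field $u$, which satisfies \eqref{eq:modulus} and has zero set $S$. The numbers $K_n$ can be chosen so that, in addition, the normalization of $u$ on every row created in stage $n$ satisfies
\begin{equation}\label{eq:rows}
\|\hat u-V_{n+1}\|_\infty\le1/n .
\end{equation}
\end{lemma}

\begin{proof}
Consider a block inserted when $k\ge k_1$ dyadic steps have been completed. The sides of the cell are at most $2^{-k}$. By (P4), the quantities $1/\tau$, $a/b$, $b/a$ are $\lesssim k$. The $C^2$ norm of the block is $\lesssim k^C$: for a lock this is (P4), and for a splitter it follows from $1/c_j\le j^2/\eps_n\lesssim k^3$. So in that cell the new field is $\lesssim k^C2^{-k}$ and its gradient is $\lesssim k^C$.

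At each point, the current field is that of the last block inserted there. Hence $u^{(k')}=u^{(k)}$ outside $Z_k$ for $k'\ge k$, and for $k'\ge k>k_1$,
\begin{equation}\label{eq:decay}
\sup_{Z_k}|u^{(k')}|\lesssim k^C2^{-k},\qquad\|\nabla u^{(k)}\|_\infty\le C_\eps k^C .
\end{equation}
This gives uniform convergence, and $u=0$ on $S$. Outside $S$, the field $u$ locally coincides with some $u^{(k)}$, which does not vanish by \eqref{eq:clock}. If $2^{-k-1}<\dist(z,z')\le2^{-k}$, then
\[
|u(z)-u(z')|\le2^{-k}\|\nabla u^{(k)}\|_\infty+2\|u-u^{(k)}\|_\infty\le C_\eps k^C2^{-k},
\]
which is \eqref{eq:modulus}.

The first $K_{n+1}$ steps of stage $n+1$ have parameters $\eps_{n+1}/j^2$. So on a row of stage $n$ we have $\hat u=V_{n+1}$ outside $Z_k$, where $k=k_n+K_{n+1}$. On $Z_k$, both $\hat u$ and $V_{n+1}$ tend to zero uniformly as $K_{n+1}\to\infty$ with stage $n$ fixed. For $\hat u$ this follows from \eqref{eq:decay}, whose first bound is uniform over all later choices satisfying (P4). Thus \eqref{eq:rows} holds if $K_{n+1}$ is large enough.
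\end{proof}

\subsection{Properties of the Lagrangian flows}\label{subsec:flows}

Once a cell has been created, all later maps $\pi$ send it onto the same rectangle, and they do not change outside the cells. The diameters of the cells tend to zero. So do the diameters of their images, which have width $\tau$ and height $ab/\tau$, because (S2) halves $\tau$ at every stage. Hence $\pi_n$ and $\pi_n^{-1}$ converge uniformly. From now on $\pi=(\Theta,\Psi)$ denotes the limit of $\pi_n$. It is a homeomorphism of $\T^2$, it is a local diffeomorphism outside $S$, and $\Psi$ is of class $C^1$ with $u=\nabla^\perp\Psi$.

The set $S$ misses the boundary of every cell. Its intersections with the cells therefore form a base of open and closed subsets of $S$, and $S$ is totally disconnected. Since every cell has the same area as its image, $\pi$ preserves the measure of these subsets, and hence of all Borel subsets of $S$. Define $p=\det\nabla\pi$ outside $S$ and $p=1$ on $S$. Then $|\pi(B')|=\int_{B'}p$ for every Borel set $B'\subset\T^2$. In other words, $\pi$ maps Lebesgue measure to
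\[
\mu_h(\mathrm ds)\dd h,\qquad\text{where}\quad\mu_h(\mathrm ds)=\frac{\mathrm ds}{p(\pi^{-1}(s,h))}.
\]
For a.e.\ $h$, the measure $\mu_h$ is finite on the circle. We extend it periodically to $\R$.

The functions $p_n$ and $p$ agree on $S$ and outside $Z_{k_n}$, and both have integral $|Z_{k_n}\setminus S|$ on the remaining set. The same comparison applies to $1$ and $p$ on $\T^2\setminus S$. Therefore
\begin{equation}\label{eq:p}
\|p_n-p\|_{L^1}\le2|Z_{k_n}\setminus S|\to0,\qquad\|p-1\|_{L^1}\le2|\T^2\setminus S|\le\eps/2 .
\end{equation}

\begin{lemma}\label{lem:curves}
Every integral curve of $u$ has the form $\gamma_t=\pi^{-1}(s(t),h)$, with $h$ constant and $s$ continuous and nondecreasing. Moreover $\dot s(t)=p(\gamma_t)$ whenever $\gamma_t\notin S$.
\end{lemma}

\begin{proof}
The function $\Psi$ is $C^1$, so it is constant along $\gamma$. The formula for $\dot s$ is \eqref{eq:clock}. The values $s_*$ with $\pi^{-1}(s_*,h)\notin S$ are dense, because $S$ is totally disconnected. Such a value can only be crossed upwards, so $s$ is nondecreasing.
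\end{proof}

Let $E\subset S$ be a Borel set, and let $\mu^E_h$ be the restriction of $\mu_h$ to $\{s:\pi^{-1}(s,h)\notin E\}$. For a.e.\ $h$, this measure is locally finite, has no atoms and charges every interval. We set $X^E_t(z)=z$ for $z\in E$. For $z=\pi^{-1}(s,h)\notin E$, we set
\begin{equation}\label{eq:XE}
X^E_t(z)=\pi^{-1}(s_t,h),\qquad\text{where}\quad\mu^E_h([s,s_t])=t .
\end{equation}

\begin{proposition}\label{prop:flows}
Part \emph{(a)} of Theorem~\ref{thm:main} holds. Moreover, if $|E_j\triangle E|\to0$, then
\begin{equation}\label{eq:continuity}
\int_{\T^2}\sup_{t\in[0,1]}\dist\big(X^{E_j}_t(z),X^E_t(z)\big)\dd z\to0 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{STEP 1: $X^E$ is a flow.} On the moving part of a streamline, \eqref{eq:XE} is a rotation in the coordinate given by the distribution function of $\mu_h^E$. So the maps $X^E_t$ are a.e.\ invertible, preserve Lebesgue measure and form a semigroup.

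Let $\gamma$ be a moving trajectory. It solves the equation outside $S$, by \eqref{eq:clock}. During one lap it meets at most $2/\tau\lesssim k$ cells of $Z_k$, each in a single time interval, and these cells have diameter $\lesssim2^{-k}$. Together with \eqref{eq:decay}, this shows that $\gamma_t-\gamma_0-\int_0^tu(\gamma_r)\dd r=O(k^C2^{-k})$ for each fixed $t$. Letting $k\to\infty$, we see that $\gamma$ is an integral curve.

\textbf{STEP 2: proof of \eqref{eq:translation} and \eqref{eq:continuity}.} For $E=\emptyset$ we have $s_t-s=\int_0^tp(X^\emptyset_r)\dd r$. Also $|\pi-\mathrm{id}|\le\sqrt2/m$, because $\pi$ preserves each initial square. So the left side of \eqref{eq:translation} is at most $2\sqrt2/m+\|p-1\|_{L^1}\le\eps$.

For \eqref{eq:continuity}, we may pass to a subsequence along which $\mathbf 1_{E_j}\to\mathbf 1_E$ a.e. Then, for a.e.\ $h$, the distribution functions of $\mu_h^{E_j}$ converge locally uniformly to that of $\mu_h^E$. The limit is continuous and strictly increasing, so the inverse functions converge locally uniformly too. Dominated convergence gives \eqref{eq:continuity}.

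\textbf{STEP 3: there are no other flows.} Let $X$ be a flow, and let $E$ be the set of points whose trajectory is constant. Up to a null set, $E\subset S$. Since $E\subset X_r^{-1}(E)$ and $X_r$ preserves the measure, the two sets agree a.e. For a.e.\ $z\notin E$, the trajectory $\pi^{-1}(s(t),h)$ has the following three properties.
\begin{itemize}
\item Almost every $r$ is a \emph{restart time}, meaning that $X_{r+t}(z)=X_t(X_r(z))$ for all $t\ge0$. This follows from the semigroup property, continuity in $t$ and Fubini's theorem.
\item The function $s$ is strictly increasing. Indeed, by the semigroup property, a.e.\ point that stays at rest for a positive time belongs to $E$, whereas $X_r(z)\notin E$ for all rational $r$.
\item We have $s(t)\to\infty$. Otherwise the trajectory would converge, and Poincar\'e recurrence would force $X_r(z)$ to equal the limit for all rational $r$.
\end{itemize}
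Suppose that two such trajectories pass through the same point outside $S$. As $u$ is smooth near that point, they coincide for a short while after a time shift. Choosing a common restart time, we see that they coincide from then on. Each of these trajectories visits the complement of $S$ at arbitrarily small times, and goes around its streamline infinitely often. It follows that all such trajectories on a given streamline are time shifts of a single periodic curve.

Let $\nu_h$ be the occupation measure of this curve over one period. For a.e.\ $h$, the measure $\mu_h^E$ is invariant under $X_t$ for all rational $t$. These maps are a dense set of rotations of the periodic curve, so $\mu_h^E$ is a multiple of $\nu_h$. Outside $S$ both measures equal $\mu_h$, by Lemma~\ref{lem:curves}. Hence $\nu_h=\mu^E_h$, which means that $X=X^E$.
\end{proof}

\section{Pathwise estimates for the perturbed equation}\label{sec:estimates}

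In this section we fix $n$ and $\xi\in\cW_n$. We let $X$ be \emph{any} solution of
\[
X_t=z+\int_0^tu(X_r)\dd r+\kappa_n\xi_t ,\qquad t\in[0,1],
\]
and we set $Y=X-\kappa_n\xi$. Then $Y$ is Lipschitz and $\dot Y=u(X)$. We drop the index $n$ from $\lambda,w,\eta,\sigma,g,N,K,a,b,\tau$. In the normalized coordinates of a resolved cell, and as long as $X$ is in that cell,
\begin{equation}\label{eq:normalized}
\dot Y=\hat u(X)/\tau,\qquad X^2-Y^2=\lambda\xi^2,\qquad|X-Y|\le C_n\lambda .
\end{equation}
Here superscripts denote components.

\begin{proposition}[Locked cells]\label{prop:locked}
If $z$ lies in the core of a locked cell, then $X$ and $Y$ stay in that cell for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
We work in normalized coordinates, where $|X-Y|\le\sigma/4$ by (P1). Outside the core, $\hat u$ is the velocity field of the lock. Initially $\delta(Y)<-2\sigma$, and it suffices to show that $\delta(Y)$ never reaches $\sigma/2$.

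Suppose that it does, for the first time at $t$. Let $s<t$ be the last earlier time with $\delta(Y_s)=-\sigma/2$. On $[s,t]$ we have $|\delta(X)|\le\sigma$, so \eqref{eq:lock} applies and gives
\begin{equation}\label{eq:vertical}
|Y^2_r-Y^2_s|\le C_n\eta\le\sigma/4\qquad\text{for }r\in[s,t].
\end{equation}
If $X$ does not visit the strip $B\cap\{\frac12\le y\le\frac12+w\}$ during $[s,t]$, then \eqref{eq:lock} also gives $|Y_t-Y_s|\le C_n\eta<\sigma$. This is impossible, since $\delta(Y_t)-\delta(Y_s)=\sigma$.

So $X$ visits that strip, and at that time $|Y^2-\frac12|\le\sigma/2$. The oscillation of $Y^2$ on $[s,t]$ is at most $C_n\eta\le\sigma/4$. Hence $|Y^2-\frac12|\le3\sigma/4$ and $|X^2-\frac12|\le\sigma$ on the whole interval. As $Y$ is continuous, it remains in the component $B$, and so does $X$. Now $\delta+x$ is constant on $B$. Using \eqref{eq:lock}, \eqref{eq:vertical}, Lemma~\ref{lem:average} and (P2), we find
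\begin{align*}
\sigma=|Y^1_t-Y^1_s|
&\le\frac1\tau\Big|\int_s^tg\big(Y^2_s+\lambda\xi^2_r\big)\dd r\Big|+C_n\eta\big(1+\|g'\|_\infty\big)\\
&\le C_n\lambda^{-1}(w/\lambda)^{1/n}+\frac\sigma4\le\frac\sigma2 ,
\end{align*}
a contradiction.
\end{proof}

\begin{proposition}[Clock estimate]\label{prop:clock}
If $X$ avoids the locked cells during $[s,t]$, then
\[
\Big|\Theta_n(Y_t)-\Theta_n(Y_s)-\int_s^tp_n(Y_r)\dd r\Big|\le\frac3n .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:clock},
\begin{equation}\label{eq:decomposition}
\frac{\mathrm d}{\mathrm dr}\Theta_n(Y)-p_n(Y)=\big(v_n(X)-v_n(Y)\big)\cdot\nabla\Theta_n(Y)+(u-v_n)(X)\cdot\nabla\Theta_n(Y).
\end{equation}
The first term on the right is the effect of the noise on the resolved field. The second is the effect of the unresolved scales.

\textbf{STEP 1: the first term is at most $C_n\lambda$.} For $0\le j\le2K$, let $U_j$ be the union of the cells after $j$ dyadic steps of stage $n$. We partition the torus into the shells
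\[
\T^2\setminus U_0,\qquad U_{j-1}\setminus U_j\quad(1\le j\le2K),\qquad U_{2K}.
\]
On the first shell, $|\nabla v_n|+|\nabla\Theta_n|\le C_n$. On the last, $\nabla v_n=0$ and $|\nabla\Theta_n|\le C_n/b$.

On $U_{j-1}\setminus U_j$, both $v_n$ and $\Theta_n$ are given by the block $P_{c_j}$. Put $i=2K+1-j$. Then $c_j\ge\eps_n/i^2$, and the sides of the cells of $U_{j-1}$ are at least $2^ib/C_n$. By Lemma~\ref{lem:splitter},
\begin{equation}\label{eq:shell}
|\nabla v_n|\le C_nc_j^{-C}\le C_n\,i^{2C},\qquad|\nabla\Theta_n|\le C_n\,i^{2C}2^{-i}/b\qquad\text{on }U_{j-1}\setminus U_j .
\end{equation}
The same lemma shows that the distance from $U_j$ to the complement of $U_{j-1}$ is at least $c_j2^ib/C_n\ge b/C_n$.

The segment from $Y$ to $X$ has length at most $n\lambda b$. By (P1), it meets only the shell of $Y$ and the adjacent ones. If $Y$ is in the shell with index $i$, the first term of \eqref{eq:decomposition} is therefore at most
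\[
n\lambda b\cdot C_n(i+1)^{2C}\cdot C_n\,i^{2C}2^{-i}/b\le C_n\lambda .
\]
The two extreme shells give the same bound, because $c_1=c_{2K}=\eps_n$. None of these constants depends on $K$.

\textbf{STEP 2: the unresolved field.} Outside the locked cells, $u-v_n$ is supported in the cores. Fix an unlocked resolved cell and use its normalized coordinates. Outside the core, $\hat u=e_1$. On each row, the normalization of $u$ relative to that row is $(\hat u^1,N\hat u^2)$.

Let $G$ be equal to $V^1_{n+1}-1$ on each row, in the normalized coordinates of that row, and to zero elsewhere. By \eqref{eq:rows},
\begin{equation}\label{eq:G}
|\hat u^1-1-G|\le1/n,\qquad|\hat u^1|\le C_n,\qquad|\hat u^2|\le C_n/N .
\end{equation}
The function $G$ is bounded by $C_n$ and satisfies
\[
|G(x,y)-G(x',y')|\le2\omega_n\big(2|x-x'|+2N|y-y'|\big).
\]
By \eqref{eq:mean}, $G(x,\cdot)$ has zero integral across each row.

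\textbf{STEP 3: averaging.} Divide $[s,t]$ into at most $2/\lambda$ intervals of length at most $\lambda$. Let $I$ be one of them, with left endpoint $t_0$. If $X$ meets no core during $I$, the second term of \eqref{eq:decomposition} vanishes on $I$.

Otherwise $X$ meets the core of an unlocked cell. In normalized coordinates, the core is at distance $\eps_n$ from the boundary of the cell, and $C_n\lambda\le\eps_n/4$ by (P1). By \eqref{eq:normalized} and \eqref{eq:G}, both $X$ and $Y$ then stay in this cell during all of $I$. In physical coordinates $\nabla\Theta_n=(\tau/a)e_1$ on the cell, so the second term of \eqref{eq:decomposition} equals $\hat u^1(X)-1$. Moreover, for $r\in I$,
\[
|X^1_r-Y^1_{t_0}|\le C_n\lambda,\qquad|X^2_r-Y^2_{t_0}-\lambda\xi^2_r|\le C_n\lambda/N .
\]
Consequently,
\[
\Big|\int_I\big(\hat u^1(X_r)-1\big)\dd r\Big|\le|I|\Big(\frac1n+2\omega_n(C_n\lambda)\Big)+\Big|\int_IG\big(Y^1_{t_0},\,Y^2_{t_0}+\lambda\xi^2_r\big)\dd r\Big| .
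\]
The rows have height at most $1/N\le\lambda$. So Lemma~\ref{lem:average} bounds the last integral by $C_n\lambda^{-1}(N\lambda)^{-1/n}$.

Summing over the intervals and adding Step 1, we obtain the bound
\[
C_n\lambda+2\omega_n(C_n\lambda)+\frac1n+C_n\lambda^{-2}(N\lambda)^{-1/n},
\]
which is at most $3/n$ by (P1) and (P3).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a Borel set $E\subset S$, let
\[
\Delta_n(E)=\sup\int_{\T^2}\sup_{t\in[0,1]}\dist\big(X^{\kappa_n}_t(z),X^E_t(z)\big)\dd z .
\]
The outer supremum is over all $\xi\in\cW_n$ and all corresponding incompressible solutions $X^{\kappa_n}$.

\begin{proposition}\label{prop:limit}
Let $D$ be one of the sets in the list $(D_n)$. Then $\Delta_n(S\cap D)\to0$ as $n\to\infty$ along the indices with $D_n=D$.
\end{proposition}

\begin{proof}
Put $E=S\cap D$. Along these indices, choose arbitrary $\xi^{(n)}\in\cW_n$ and incompressible solutions $X^{\kappa_n}$. Let $\Lambda_n$ be the law on $C([0,1];\T^2)$ of
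\[
Y^{(n)}(z)=X^{\kappa_n}(z)-\kappa_n\xi^{(n)},
\]
with $z$ uniformly distributed. These paths are uniformly Lipschitz, and their time marginals are Lebesgue measure. Also $\kappa_n\|\xi^{(n)}\|_\infty\le n\lambda_nb_n\to0$. So $(\Lambda_n)$ is tight. Every limit point $\Lambda$ has Lebesgue marginals and, since $u$ is continuous, is concentrated on integral curves of $u$. We show that $\gamma=X^E(\gamma_0)$ for $\Lambda$-a.e.\ $\gamma$.

\textbf{STEP 1: the set $E$ is at rest.} If $z\in E$, then for large $n$ it lies in the core of a locked cell, because $D$ is open. By Proposition~\ref{prop:locked}, $Y^{(n)}(z)$ converges uniformly to the constant path $z$, for a.e.\ $z\in E$. The initial marginal does not depend on $n$, so $\Lambda$-a.e.\ curve starting in $E$ is constant.

These curves account for all of $\Lambda(\gamma_t\in E)=|E|$. By Fubini's theorem, a.e.\ curve starting outside $E$ therefore spends zero time in $E$. It also spends zero time in the null set $\partial D$.

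\textbf{STEP 2: the clock runs exactly outside $\overline D$.} Fix rational times $s<t$. For $\varphi\in L^1(\T^2)$, let
\[
R_\varphi(\gamma)=\min\Big\{1,\ \Big|\Theta(\gamma_t)-\Theta(\gamma_s)-\int_s^t\varphi(\gamma_r)\dd r\Big|\Big\}.
\]
Let $\chi(\gamma)$ be the minimum of $1$ and the distance between $\gamma([s,t])$ and $\overline D$, with $\chi=1$ if $D=\emptyset$. Under any law with Lebesgue marginals, $\int|R_\varphi-R_{\varphi'}|\le\|\varphi-\varphi'\|_{L^1}$.

The locked cells lie within distance $o(1)$ of $D$, and $\Theta_n\to\Theta$ uniformly.  Proposition~\ref{prop:clock} thus gives $\int\chi R_{p_n}\dd\Lambda_n\to0$. If $\varphi$ is continuous, then $\chi R_\varphi$ is a bounded continuous function of $\gamma$. Using \eqref{eq:p}, we get
\[
\int\chi R_p\dd\Lambda\le\|p-\varphi\|_{L^1}+\limsup_n\int\chi R_\varphi\dd\Lambda_n\le2\|p-\varphi\|_{L^1}.
\]
Since $\varphi$ is arbitrary, the left side vanishes. So, for $\Lambda$-a.e.\ $\gamma$,
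\begin{equation}\label{eq:limitclock}
\Theta(\gamma_t)-\Theta(\gamma_s)=\int_s^tp(\gamma_r)\dd r
\end{equation}
for all rational $s<t$ such that $\gamma([s,t])$ misses $\overline D$.

\textbf{STEP 3: identification.} Let $O=\T^2\setminus(S\cap\overline D)$. This is an open set, and it differs from $\T^2\setminus E$ by a subset of $\partial D$. Take a typical curve starting outside $E$, and write $\gamma_t=\pi^{-1}(s(t),h)$ as in Lemma~\ref{lem:curves}.

By Step 1, the open set of times $\mathcal I=\{t:\gamma_t\in O\}$ has full measure. By Lemma~\ref{lem:curves} and \eqref{eq:limitclock}, the function $s$ is locally absolutely continuous on $\mathcal I$, with $\dot s=p(\gamma)>0$. As $s$ is nondecreasing, a change of variables gives
\[
t=\int_{\mathcal I\cap[0,t]}\frac{\dot s(r)}{p(\gamma_r)}\dd r=\mu_h\big(\{s'\in[s(0),s(t)]:\pi^{-1}(s',h)\in O\}\big)=\mu_h^E\big([s(0),s(t)]\big).
\]
The last equality holds because $\pi(\partial D)$ is $\mu_h$-negligible for a.e.\ $h$. This is \eqref{eq:XE}, so $\gamma=X^E(\gamma_0)$.

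\textbf{STEP 4: convergence in $L^1$.} We have shown that $\Lambda_n$ converges weakly to the law of $X^E$. Let $\Phi$ be a continuous map from $\T^2$ to $C([0,1];\T^2)$. Testing with $\gamma\mapsto\sup_t\dist(\gamma_t,\Phi_t(\gamma_0))$ and using the triangle inequality, we obtain
\[
\limsup_n\int\sup_t\dist\big(Y^{(n)}_t,X^E_t\big)\dd z\le2\int\sup_t\dist\big(\Phi_t,X^E_t\big)\dd z .
\]
The right side can be made arbitrarily small, by Lusin's theorem applied to the lifted displacement $X^E_t(z)-z$. Since the paths $\xi^{(n)}$ and the solutions were arbitrary, $\Delta_n(E)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regularity of $u$ and the description of its zero set are in Lemma~\ref{lem:regularity} and \eqref{eq:area}. Part (a) is Proposition~\ref{prop:flows}.

For (b), let $X=X^E$ be a flow. The set $E$ can be approximated in measure by sets $S\cap D$ with $D$ in our list. By \eqref{eq:continuity} and Proposition~\ref{prop:limit}, there are indices $n_1<n_2<\dots$ with $\Delta_{n_q}(E)\le2^{-q}$. We take the sequence $(\kappa_{n_q})_q$.

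Any $\xi\in\cW$ belongs to $\cW_{n_q}$ for all large $q$. Hence
\[
\sum_q\int_{\T^2}\sup_{t\in[0,1]}\dist\big(X^{\kappa_{n_q}}_t(z),X^E_t(z)\big)\dd z<\infty ,
\]
and the integrands tend to zero for a.e.\ $z$.
\end{proof}

\section{Further consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

\subsection{The set of zero-noise limits}

\begin{proof}[Proof of Corollary~\ref{cor:SDE}]
By Section~\ref{sec:noise}, for almost every realization the path of $W$ is in $\cW$ and the stochastic flow is an incompressible solution. Theorem~\ref{thm:main} and dominated convergence show that every flow is a limit in the sense of (a).

Conversely, let $X$ be such a limit. Its trajectories are integral curves, and each $X_t$ preserves Lebesgue measure. For $r+t\le1$ we have $X^\kappa_{r+t}=X^\kappa_{r,r+t}\circ X^\kappa_r$. Since $u$ is steady and $W$ has stationary increments, $X^\kappa_{r,r+t}$ has the same law as $X^\kappa_t$. So it converges to $X_t$ in the same sense. Composition is continuous under convergence in measure of measure-preserving maps, and therefore $X_{r+t}=X_t\circ X_r$ a.e. Iterating, we extend $X$ to a flow on $[0,\infty)$. This proves (a).

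For (b), interlace the sequences associated with $X^\emptyset$ and $X^S$, and let
\[
A=\Big\{z\in S:\ \sup_{t\in[0,1]}\dist\big(X^\emptyset_t(z),z+te_1\big)\le\tfrac14\Big\}.
\]
By \eqref{eq:translation} and Markov's inequality, $|A|\ge1-5\eps$. For $z\in A$ we have $X^S_{1/2}(z)=z$ and $\dist(X^\emptyset_{1/2}(z),z)\ge\frac14$. The first claim follows from Theorem~\ref{thm:main}. By Fubini's theorem, for a.e.\ $z\in A$ the law of $X^\kappa_{1/2}(z)$ converges to two different Dirac masses along the two subsequences.
\end{proof}

\subsection{Non-selection by vanishing diffusivity}

\begin{proof}[Proof of Corollary~\ref{cor:PDE}]
For $t\in[0,1]$, formula \eqref{eq:representation} and Theorem~\ref{thm:main} give $\rho^{\kappa_q}_t\rightharpoonup\rho^E_t$ weakly in $L^2$. The convergence is strong, because
\[
\|\rho^{\kappa_q}_t\|_{L^2}\le\|f\|_{L^2}=\|\rho^E_t\|_{L^2}.
\]
It extends to all $t\ge0$, since we are dealing with contraction semigroups. The energy balance then yields
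\[
2\kappa_q^\beta\int_0^t\big\||\nabla|^{\beta/2}\rho^{\kappa_q}_r\big\|_{L^2}^2\dd r\le\|f\|_{L^2}^2-\|\rho^{\kappa_q}_t\|_{L^2}^2\to0 .
\]
The stationary solution is $\vartheta^\kappa=\int_0^\infty e^{-t}\rho^\kappa_t\dd t$, and it converges by dominated convergence.

Finally, the flows $X^\emptyset$ and $X^S$ are different. They therefore induce different semigroups on $L^2$, and hence different resolvents. For each of the two problems, the data $f$ for which the two limits agree form a proper closed subspace.
\end{proof}

\end{document}
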